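\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Mixed Sobolev inequality with extremal]
{A short proof of the mixed local and nonlocal Sobolev inequality with extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garain and Ukhlov showed that, for $0<q<1<p<\infty$, the extremals of the mixed local and nonlocal Sobolev $(q,p)$-inequality are the multiples of the solution of a singular elliptic problem, and they expressed the best constant through this solution. We give a short, self-contained proof. The solution is found by a single convex minimization. Its equation follows from the inequality $|r^q-1|\leq|r-1|$, and its positivity from Fatou's lemma. No approximating problem, compact embedding, regularity estimate or maximum principle is used. The same proof shows that the inequality holds exactly when the singular problem has a solution of finite energy.
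\end{abstract}

\maketitle

\section{Introduction}

The best constant in a Sobolev $(q,p)$-inequality is tied to an elliptic equation with right-hand side $u^{q-1}$. When $0<q<1$ this equation is singular. The functional $v\mapsto\int|v|^q\,dx$ is then not of class $C^1$, so the Lagrange multiplier rule cannot simply be quoted. Extremals in this range were studied by Anello-Faraci-Iannizzotto \cite{AFI} in the local case and by Ercole-Pereira \cite{EP} in the nonlocal case. For local operators, Hara \cite[Theorem 1.2]{Hara} proved that the inequality is equivalent to the existence of a finite energy solution.

The mixed case is due to Garain-Ukhlov \cite{GU}. Let $\Om\subset\R^N$ be bounded and open, let $0<s<1<p<\infty$ and $0<\delta<1$, and let $f\geq0$ be a weight. For $v\in W_0^{1,p}(\Om)$, extended by zero, put
\begin{equation}\label{norm}
\|v\|^p:=\int_\Om|\nabla v|^p\,dx+\int_{\R^N}\int_{\R^N}\frac{|v(x)-v(y)|^p}{|x-y|^{N+ps}}\,dx\,dy .
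\end{equation}
Their main theorem \cite[Theorem 2.19]{GU} determines the number
\[
\mu(\Om):=\inf\Big\{\|v\|^p:\ v\in W_0^{1,p}(\Om),\ \int_\Om|v|^{1-\delta}f\,dx=1\Big\},
\]
and all the minimizers, in terms of the solution of
\begin{equation}\label{S}\tag{$\mathcal S$}
-\Delta_pu+(-\Delta_p)^su=f\,u^{-\delta}\ \text{ in }\Om,\qquad u>0\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^N\setminus\Om .
\end{equation}

The proof in \cite{GU} follows the scheme of Boccardo-Orsina \cite{BO}. Regularized problems are solved by Schauder's theorem, and their solutions are shown to be bounded and increasing. They are bounded below by the regularity theory of Garain-Kinnunen \cite{GK}, and their gradients are shown to converge. The limit is then identified as a minimizer. Monotone approximation remains the method in the recent extension to weighted anisotropic operators by Garain \cite{G}.

For singular equations one may also minimize the energy first and derive the equation afterwards. Two ways of doing so are well known. Sun-Wu-Long \cite{SWL} obtain a one-sided inequality from Fatou's lemma and convert it into an equation with the truncated test functions $(u+\epsilon\phi)^+$. Giacomoni-Schindler-Tak\'a\v c \cite[Appendix]{GST} differentiate the energy at functions lying above a positive multiple of the first eigenfunction, with the help of Hardy's inequality. For nonlocal operators, positivity is usually taken from a separate minimum principle, which rests on a logarithmic estimate or a weak Harnack inequality; see Brasco-Franzina \cite[Theorem A.1]{BF} and \cite{GK}.

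\subsection*{Our contribution:}
We prove the theorem of \cite{GU} in full, including the existence and uniqueness of the solution $u$ that appears in it. We also minimize first, and three observations keep the proof short.
\begin{enumerate}
\item Fatou's lemma shows that $fu^{-\delta}|\phi|$ is integrable for every $\phi\in W_0^{1,p}(\Om)$. This very function dominates the difference quotients of the singular term, whatever the sign of $u+t\phi$. Hence the equation is obtained by differentiating under the integral sign, with no truncation and no quantitative lower bound on $u$.
\item If $u$ vanished on a subset of $\Om$ of positive measure, then replacing $u-t\phi$ by $|u-t\phi|$, for a suitable $\phi$, would lower the nonlocal energy at first order in $t$. This is impossible at a minimizer where the derivative is zero. So no minimum principle is needed.
\item One chain of H\"older inequalities gives the best constant, all the extremals and the uniqueness of $u$.
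\end{enumerate}
In (1), the use of Fatou's lemma is as in \cite{SWL}, and a pointwise bound of the same kind is used in \cite{GST}. What we add is that the first supplies the integrability required by the second. We do not know an earlier source for (2). The splitting behind (3) is taken from the proof of \cite[Theorem 2.21]{GU}, where it is used with an unspecified constant; we observe that it is sharp. The extension of the class of test functions and the constant sign argument in Section \ref{sec:sharp} also follow \cite{GU}, and are proved again here. The other results of \cite{GU} (on $\delta\geq1$, boundedness, uniqueness in $W^{1,p}_{\mathrm{loc}}$, symmetry, and the unmixed operators) are not treated.

\subsection*{Organization:}
Section \ref{sec:prelim} fixes the setting and states the results. Section \ref{sec:exist} constructs a solution from the inequality, and Section \ref{sec:sharp} derives the sharp inequality from a solution. Section \ref{sec:proofs} combines the two.

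\subsection*{Notations:}
The following conventions are in force throughout.
\begin{itemize}
\item $\Om\subset\R^N$, $N\geq2$, is a bounded open set. No regularity of $\partial\Om$ is required.
\item $0<s<1<p<\infty$, $0<\delta<1$ and $q:=1-\delta$. Also $r'$ is the exponent conjugate to $r$, and $p^*:=Np/(N-p)$ if $p<N$.
\item $f:\Om\to[0,\infty)$ is measurable and is positive on a set of positive measure.
\item $X:=W_0^{1,p}(\Om)$ and $X_+:=\{v\in X:v\geq0\}$. As in \cite{GU}, inequalities between functions are meant almost everywhere.
\item $\Phi(v):=\int_\Om|v|^qf\,dx$ and $d\nu:=|x-y|^{-N-ps}\,dx\,dy$. Double integrals without limits are over $\R^N\times\R^N$.
\end{itemize}

\section{Preliminaries and main results}\label{sec:prelim}

We need only textbook properties of $X$. The estimate
\[
\|v(\cdot+h)-v\|_{L^p}\leq\min\{|h|\,\|\nabla v\|_{L^p},\,2\|v\|_{L^p}\}
\]
and Poincar\'e's inequality show that \eqref{norm} defines a norm equivalent to the usual one. So $(X,\|\cdot\|)$ is a reflexive Banach space. The space $C_c^1(\Om)$ is dense in $X$, and its nonnegative elements are dense in $X_+$.

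For $u,\phi\in X$ let
\[
\langle Au,\phi\rangle:=\int_\Om|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx+\iint|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)\,d\nu .
\]
The map $v\mapsto(\nabla v,\,v(x)-v(y))$ is a linear isometry of $X$ into an $L^p$ space over the disjoint union of $(\Om,dx)$ and $(\R^{2N},d\nu)$. Differentiation of the $L^p$ norm and H\"older's inequality therefore give
\begin{equation}\label{holder}
\frac{d}{dt}\Big|_{t=0}\frac{\|u+t\phi\|^p}{p}=\langle Au,\phi\rangle\leq\|u\|^{p-1}\|\phi\| .
\end{equation}
If $u\neq0$, the inequality is an equality only when $\phi=ku$ with $k\geq0$.

Finally, if $v\in X$, then $|v|\in X$ and $\big|\nabla|v|\big|=|\nabla v|$. Hence
\begin{equation}\label{modulus}
\|v\|^p-\big\||v|\big\|^p=\iint g_v\,d\nu,\qquad g_v(x,y):=|v(x)-v(y)|^p-\big||v(x)|-|v(y)|\big|^p\geq0,
\end{equation}
and $g_v(x,y)>0$ exactly when $v(x)v(y)<0$.

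\begin{Definition}\label{def}(Weak solution)
A function $u\in X$ is a weak solution of \eqref{S} if $u>0$ in $\Om$, $fu^{-\delta}\in L^1_{\mathrm{loc}}(\Om)$, and
\begin{equation}\label{W}\tag{$\mathcal W$}
\langle Au,\phi\rangle=\int_\Om fu^{-\delta}\phi\,dx
\end{equation}
for all $\phi\in C_c^1(\Om)$.
\end{Definition}

\begin{Remark}
For functions in $X$ this is \cite[Definition 2.11]{GU}. The further conditions imposed there, $u\in L^{p-1}(\Om)$ and $(u-\epsilon)^+\in X$ for $\epsilon>0$, hold for every $u\in X_+$.
\end{Remark}

\subsection*{Statement of the main results:}
We begin with existence and uniqueness, which are \cite[Theorem 2.13 and Corollary 5.2]{GU} for $0<\delta<1$.

\begin{Theorem}\label{thm1}
Suppose that $f\in L^m(\Om)$, where $m=\big(\frac{p^*}{1-\delta}\big)'$ if $p<N$, $m>1$ if $p=N$, and $m=1$ if $p>N$. Then \eqref{S} has exactly one weak solution $u_\delta\in X$.
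\end{Theorem}

By uniqueness, $u_\delta$ is the function constructed in \cite{GU}. The next statement is thus the main theorem \cite[Theorem 2.19]{GU}.

\begin{Theorem}\label{thm2}
Let $f$ and $u_\delta$ be as in Theorem \ref{thm1}.
\begin{enumerate}
\item[(a)] (Extremal) $\mu(\Om)=\big(\|u_\delta\|^p\big)^{\frac{1-\delta-p}{1-\delta}}$, and the infimum is attained at $V_\delta:=\Phi(u_\delta)^{-1/q}u_\delta$.
\item[(b)] (Mixed Sobolev inequality) The inequality
\begin{equation}\label{sob}
C\Big(\int_\Om|v|^{1-\delta}f\,dx\Big)^{\frac p{1-\delta}}\leq\|v\|^p\qquad\text{for all }v\in X
\end{equation}
holds if and only if $C\leq\mu(\Om)$.
\item[(c)] (Simplicity) If $w\in X$ gives equality in \eqref{sob} with $C=\mu(\Om)$, then $w=ku_\delta$ for some $k\in\R$.
\end{enumerate}
\end{Theorem}

The summability of $f$ serves only to guarantee \eqref{sob}. The following result contains \cite[Theorem 2.21]{GU}, where $f\in L^1(\Om)$.

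\begin{Theorem}\label{thm3}
With no summability assumption on $f$, problem \eqref{S} has a weak solution in $X$ if and only if \eqref{sob} holds for some $C>0$. In that case the solution is unique and satisfies (a), (b) and (c).
\end{Theorem}

\section{Preliminaries for the existence result}\label{sec:exist}

\begin{Lemma}\label{exist}
If there is a constant $K$ such that $\Phi(v)\leq K\|v\|^q$ for all $v\in X$, then \eqref{S} has a weak solution in $X$.
\end{Lemma}

\begin{proof}
\textbf{Minimization:} Let
\[
J(v):=\frac1p\|v\|^p-\frac1q\Phi(v),\qquad v\in X .
\]
This functional is coercive because $q<p$. It is continuous because $|\Phi(v)-\Phi(w)|\leq\Phi(v-w)\leq K\|v-w\|^q$. It is convex on $X_+$ because $t\mapsto t^q$ is concave on $[0,\infty)$. A continuous, convex and coercive function on a nonempty closed convex subset of a reflexive Banach space attains its minimum \cite[Corollary 3.23]{Brezis}. Let $u$ minimize $J$ on $X_+$. By \eqref{modulus},
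\begin{equation}\label{min}
J(v)-J(u)\geq J(v)-J(|v|)=\frac1p\iint g_v\,d\nu\geq0\qquad\text{for all }v\in X .
\end{equation}
In particular, $u$ minimizes $J$ on the whole of $X$.

\smallskip\noindent
\textbf{Integrability:} For $\phi\in X_+$ and $t>0$, the inequality $J(u)\leq J(u+t\phi)$ reads
\[
\int_\Om f\,\frac{(u+t\phi)^q-u^q}{qt}\,dx\leq\frac{\|u+t\phi\|^p-\|u\|^p}{pt}.
\]
The integrand is nonnegative. As $t\downarrow0$ it tends to $fu^{-\delta}\phi$, read as $0$ where $f\phi=0$ and as $+\infty$ where $u=0<f\phi$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_\Om fu^{-\delta}\phi\,dx\leq\langle Au,\phi\rangle<\infty\qquad\text{for all }\phi\in X_+ .
\end{equation}
We may take $\phi=1$ on any given compact subset of $\Om$. Hence $fu^{-\delta}\in L^1_{\mathrm{loc}}(\Om)$ and $u>0$ on $\{f>0\}$. In particular $u\neq0$.

\smallskip\noindent
\textbf{Equation:} Let $\phi\in X$ and $t\neq0$. For $r\geq0$ the number $r^q$ lies between $r$ and $1$, so $|r^q-1|\leq|r-1|$. With $r=|u+t\phi|/u$ we get, on $\{f>0\}$,
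\[
f\,\frac{\big||u+t\phi|^q-u^q\big|}{|t|}\leq fu^{-\delta}\,\frac{\big||u+t\phi|-u\big|}{|t|}\leq fu^{-\delta}|\phi| .
\]
The last function is integrable, by \eqref{fatou} applied to $|\phi|$. By dominated convergence, $t\mapsto J(u+t\phi)$ is differentiable at $t=0$. It has a minimum there, so
\begin{equation}\label{EL}
0=\frac d{dt}\Big|_{t=0}J(u+t\phi)=\langle Au,\phi\rangle-\int_\Om fu^{-\delta}\phi\,dx .
\end{equation}
This is \eqref{W}.

\smallskip\noindent
\textbf{Positivity:} Let $P:=\{u>0\}$ and $Z:=\Om\setminus P$. Fix $0\leq\phi\in C_c^1(\Om)$ and put $v_t:=u-t\phi$. By \eqref{min} and \eqref{EL},
\[
\iint g_{v_t}\,d\nu\leq p\big(J(v_t)-J(u)\big)=o(t)\qquad\text{as }t\downarrow0 .
\]
On the other hand, for fixed $x\in P$ and $y\in Z$, and for small $t>0$,
\begin{align*}
g_{v_t}(x,y)&=\big(u(x)-t\phi(x)+t\phi(y)\big)^p-\big(u(x)-t\phi(x)-t\phi(y)\big)^p\\
&=2pt\,u(x)^{p-1}\phi(y)+o(t).
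\end{align*}
Since $g_{v_t}\geq0$ everywhere, Fatou's lemma applied to $g_{v_t}/t$ gives
\[
\iint_{P\times Z}u(x)^{p-1}\phi(y)\,d\nu=0 .
\]
As $P$ has positive measure, $\phi=0$ almost everywhere on $Z$. Since $\phi$ was arbitrary, $Z$ is a null set. Thus $u>0$ in $\Om$, and $u$ is a weak solution.
\end{proof}

\section{Preliminaries for the mixed Sobolev inequality}\label{sec:sharp}

\begin{Lemma}\label{sharp}
If $u\in X$ is any weak solution of \eqref{S}, then
\begin{equation}\label{sharpineq}
\Phi(v)\leq\|u\|^{p-q}\|v\|^q\qquad\text{for all }v\in X,
\end{equation}
with equality if and only if $v$ is a constant multiple of $u$.
\end{Lemma}

\begin{proof}
\textbf{Test functions:} Given $\phi\in X$, choose $0\leq\phi_n\in C_c^1(\Om)$ converging to $|\phi|$ in $X$ and almost everywhere. By Fatou's lemma, \eqref{W}, \eqref{holder} and \eqref{modulus},
\[
\int_\Om fu^{-\delta}|\phi|\,dx\leq\lim_{n\to\infty}\langle Au,\phi_n\rangle=\langle Au,|\phi|\rangle\leq\|u\|^{p-1}\|\phi\| .
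\]
So both sides of \eqref{W} are bounded linear functionals on $X$, and by density \eqref{W} holds for all $\phi\in X$. The choice $\phi=u$ gives $\Phi(u)=\|u\|^p$.

\smallskip\noindent
\textbf{Inequality:} Write $|v|^qf=(fu^{-\delta}|v|)^q(fu^q)^\delta$ and recall that $q+\delta=1$. H\"older's inequality and \eqref{W} with $\phi=|v|$, followed by \eqref{holder} and \eqref{modulus}, give
\begin{equation}\label{chain}
\Phi(v)\leq\langle Au,|v|\rangle^q\,\|u\|^{p\delta}\leq\|u\|^{p-q}\,\big\||v|\big\|^q\leq\|u\|^{p-q}\|v\|^q .
\end{equation}

\smallskip\noindent
\textbf{Equality:} Multiples of $u$ give equality, since $\Phi(u)=\|u\|^p$. Conversely, suppose that $v$ gives equality throughout \eqref{chain}. Equality in the second step is equality in \eqref{holder}, so $|v|=ku$. Equality in the third step means that $g_v=0$ almost everywhere, so $\{v>0\}\times\{v<0\}$ is a null set. Hence $v=|v|$ or $v=-|v|$, that is, $v=\pm ku$.
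\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\noindent\textbf{Proof of Theorem \ref{thm3}:}
If \eqref{sob} holds with some $C>0$, then Lemma \ref{exist} provides a weak solution. Conversely, let $u\in X$ be a weak solution. Raising \eqref{sharpineq} to the power $p/q$, we find
\[
\|u\|^{\frac{p(q-p)}q}\,\Phi(v)^{\frac pq}\leq\|v\|^p\qquad\text{for all }v\in X,
\]
with equality exactly for the multiples of $u$. So \eqref{sob} holds with a positive constant. The multiple $V=\Phi(u)^{-1/q}u$ satisfies $\Phi(V)=1$, and therefore
\[
\mu(\Om)=\|V\|^p=\|u\|^{\frac{p(q-p)}q}.
\]
This is (a). The two displays show that \eqref{sob} holds when $C\leq\mu(\Om)$ and fails at $v=V$ when $C>\mu(\Om)$, which is (b). The equality case is (c).

If $\tilde u\in X$ is another weak solution, then (a) applies to it as well. Hence $\|\tilde u\|=\|u\|$, and $\tilde u$ is a multiple of $u$ by (c). Both functions are positive, so $\tilde u=u$. \qed

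\medskip
\noindent\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}:}
The exponent $qm'$ equals $p^*$ if $p<N$, is finite if $p=N$, and is infinite if $p>N$. In each case H\"older's inequality and the Sobolev embedding on the bounded set $\Om$ give
\[
\Phi(v)\leq\|f\|_{L^m(\Om)}\|v\|_{L^{qm'}(\Om)}^q\leq K\|v\|^q\qquad\text{for all }v\in X,
\]
with $K>0$ independent of $v$. Thus \eqref{sob} holds with $C=K^{-p/q}$, and Theorem \ref{thm3} gives all the assertions. \qed

\begin{Remark}
The extremal is $V_\delta=\tau u_\delta$ with $\tau=\|u_\delta\|^{-p/q}$, and $\tau^{p-q}=\mu(\Om)$. By homogeneity it solves $-\Delta_pV_\delta+(-\Delta_p)^sV_\delta=\mu(\Om)fV_\delta^{-\delta}$ in $\Om$. This recovers \cite[Corollary 2.20]{GU}.
\end{Remark}

\end{document}
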